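# Optimal-Time Size Discovery and Topology Recognition in Radio Networks with Short Labels

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast the nodes of a radio network can learn its size and its topology when they are given labels of optimal length. Let $n$, $D$ and $\Delta$ denote the size, the diameter and the maximum degree of the network. Gańczorz, Jurdziński, Lewko and Pelc solved topology recognition in time $O(D\Delta+\min(n,\Delta^2))$ with labels of optimal length $O(\log\Delta)$, and asked for the best possible time. We prove that it is
$$\Theta\Big(D+\frac{\Delta\log n}{\log\Delta}+\min(n,\Delta\log\Delta)\Big)$$
throughout the range $\Delta\ge3$, $D\ge2$. The algorithm is deterministic and needs no collision detection. The lower bound holds even with collision detection, randomization, and labels of length $\Delta^{1-\varepsilon}$.

For size discovery with labels of optimal length $O(\log\log\Delta)$, we improve their time $O(\log^2n)$ to $O(\log n/\log\log\Delta+\log^2\Delta)$, and show that this is optimal in both parameters.

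**Keywords:** topology recognition, size discovery, gossiping, radio network, labeling scheme

## 1 Introduction

Many network algorithms assume that the nodes know how large the network is, or even have a map of it. Two basic tasks supply this knowledge. In *size discovery*, every node must output the number of nodes. In *topology recognition*, every node $v$ of the network $G$ must output a graph $G'$ and a node $v'$ such that some isomorphism from $G$ to $G'$ maps $v$ to $v'$.

Anonymous deterministic nodes of a radio network cannot communicate, so both tasks require labels. The shortest labels that suffice are known [10, 14]. This paper settles how much time is needed with such labels.

### 1.1 The model

We use the model of [10]. The network is a simple connected undirected graph $G=(V,E)$ with at least two nodes. The nodes start together and work in synchronous rounds. In a round, a node either listens or transmits a message of arbitrary size. A listening node hears a message exactly when one of its neighbors transmits and the others do not. Two or more transmitting neighbors cause a *collision*. Unless *collision detection* is explicitly assumed, a collision sounds the same as silence.

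An oracle that knows $G$ gives each node a binary string, its *label*. Labels may repeat, and a node initially knows nothing else. The *length* of a labeling is the length of its longest label. The *time* of an algorithm is the number of rounds until all nodes have produced their output.

Logarithms are binary, $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. In our algorithms, $\Delta\ge3$ may be any upper bound on the degrees. Let $\mathcal G(n,D,\Delta)$ be the class of networks with at most $n$ nodes, diameter at most $D$ and maximum degree at most $\Delta$. A triple $(n,D,\Delta)$ is *admissible* if
$$3\le\Delta<n,\qquad 2\le D<n,\qquad n\le\Delta^{D+1}.$$
Every network other than a path, a cycle or a clique has admissible parameters.

### 1.2 Our results

Our main result answers the open problem of [10]. Put
$$\tau(n,D,\Delta)=D+\frac{\Delta\log n}{\log\Delta}+\min(n,\Delta\log\Delta).$$
We solve topology recognition in time $O(\tau)$ with labels of length $O(\log\Delta)$ (Theorem 5). We also prove that $\Omega(\tau)$ rounds are necessary on $\mathcal G(n,D,\Delta)$ for every admissible triple with $n$ large, even with labels of length $O(\Delta^{1-\varepsilon})$ (Theorem 3). The exponent $1-\varepsilon$ cannot be replaced by $1+\varepsilon$.

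One component of the algorithm solves *gossiping*, in which every node has a message for all the others. It takes time $O(D+\Delta\log n/\log\Delta)$ with labels of length $O(\log\Delta)$ (Theorem 4).

For size discovery with labels of length $O(\log\log\Delta)$, we prove that the optimal time is $\Theta(\log n/\log\log\Delta+\log^2\Delta)$ (Theorems 1 and 2). The bound $O(\log^2n)$ of [10] is optimal as a function of $n$ alone. Ours is asymptotically smaller whenever $\Delta=n^{o(1)}$.

### 1.3 Related work

Gorain and Pelc showed that the optimal label length is $\Theta(\log\log\Delta)$ for size discovery with collision detection [14] and for topology recognition in trees [15]. The work closest to ours is [10]. Besides the two algorithms mentioned above, it proves that topology recognition in general graphs needs labels of length $\Omega(\log\Delta)$.

Gańczorz, Jurdziński and Pelc [11] later obtained gossiping in time $O(D+\Delta\log n+\log^2n)$ with labels of length $O(\log\Delta)$. Using it inside the algorithm of [10] would give topology recognition in time $O(D+\Delta\log n+\log^2n+\min(n,\Delta^2))$. We know of no better bound that follows from earlier work.

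When the topology is known, Gąsieniec, Peleg and Xin [12] gossip in time $O(D+\Delta\log n)$. Cicalese, Manne and Xin [6] improved this to $O(D+\Delta\log n/(\log\Delta-\log\log n))$ for $\Delta=\Omega(\log n)$, and noted the lower bound $\Omega(D+\Delta\log n/\log\Delta)$. Theorem 4 matches that lower bound for all degrees, using only short labels. Our schedule builds on the idea of [6, 12] of classifying tree edges by the delay they can afford. Timing a node from the last message it receives also appears in [9].

Schedules in which every node hears all its neighbors were studied by Alon, Bar-Noy, Linial and Peleg [2], who obtained bounds of order $\Delta\log\Delta$; see also [13]. Lower bounds for that task do not imply ours. An algorithm can learn about an edge from labels, collisions or silence, without any message crossing the edge.

Our size discovery algorithm uses the broadcast mechanism of Ellen, Gorain, Miller and Pelc [8]. It also uses the idea of Ellen and Gilbert [7] of passing schedule bits through feedback, and the idea of [10] of storing the digits of $n$ in a subtree of a broadcast tree.

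## 2 Preliminaries

Our labels have a constant number of fields. Messages carry a tag naming the procedure that sent them, and a node ignores the procedures in which it has no role. We often use the fact that there are fewer than $2^{\ell+1}$ labels of length at most $\ell$.

### 2.1 Probabilistic tools

The following results can be found in [3].

- **Local Lemma.** Suppose that each of finitely many events has probability at most $\pi$ and is mutually independent of all but at most $d$ of the others. If $e\pi(d+1)\le1$, then with positive probability none of them occurs.
- **Harris inequality.** For increasing events determined by independent bits, the probability that all occur is at least the product of their probabilities.
- **Chernoff bounds.** A sum of independent indicators with mean at least $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$. If the mean is at most $\mu$, the sum exceeds $2\mu$ with probability at most $e^{-\mu/3}$.

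### 2.2 Broadcast through minimal dominating sets

We describe a version, called Dom, of the broadcast procedure of [7, 8]. It runs in a connected graph $\Gamma$ from a source $s$ of *level* $0$, in stages of two rounds.

Let $F_j$ be the set of uninformed nodes that have an informed neighbor when stage $j$ begins. If $F_j$ is empty, all nodes are informed and the procedure ends. Otherwise let $A_j$ be an inclusion-minimal subset of
$$A_{j-1}\cup\{\text{nodes of level }j-1\},\qquad A_0=\emptyset,$$
that dominates $F_j$. Such a subset exists because each node of $F_j$ either belongs to $F_{j-1}$ or has a neighbor of level $j-1$. By minimality, each $v\in A_j$ has a neighbor in $F_j$ that is adjacent to no other node of $A_j$. Choose one as the *feedback node* of $v$ in stage $j$.

In the first round of the stage, each node of $A_j$ transmits the message, its own level and $j$. An uninformed node that hears this gets level $j$ and takes the sender as its parent. In the second round, each feedback node of the stage transmits a bit telling whether its parent belongs to $A_{j+1}$. Each $v\in A_j$ is adjacent to exactly one of these transmitters, so it hears its bit.

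A node of level $j$ needs three label bits: whether it belongs to $A_{j+1}$, whether it is a feedback node, and the bit that it sends. The oracle can *cut* the procedure after $m$ stages by taking $A_{m+1}=\emptyset$. The parent relation defines the *broadcast tree*.

**Fact 1.** *In Dom, only informed nodes transmit, and each informed node knows its level and that of its parent. If a node of level $i$ has a child of level $j$, then it has a child of every level in $[i+1,j]$.*

The last statement holds because such a node belongs to all of $A_{i+1},\dots,A_j$.

## 3 The Size Discovery Problem

Let $a=\lceil\log(\Delta+1)\rceil$ and $k=1+\lceil\log_a n\rceil\ge2$. Write $n$ with $k$ digits in base $a$. Both $a$ and a single digit fit in $O(\log\log\Delta)$ bits. Every label contains $a$.

We first construct sets of nodes that can learn $n$ on their own in $O(k)$ rounds. We then show how to pass a message over one hop in $O(a^2)$ rounds. Finally, we partition the graph so that two such hops suffice.

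### 3.1 Cores

**Definition 1.** Run Dom from $s$ in a connected induced subgraph of $G$, cut after $k-1$ stages. The set $X$ of informed nodes is a *core* if some node has level $k-1$, or if $X=V$.

**Lemma 1.** *The broadcast tree of a core has a subtree with $k$ nodes, rooted at $s$, whose inner nodes lie on one path starting at $s$. In this subtree, the children of each inner node can be numbered consecutively from $1$ so that the number of a child is either at most $a$, or equal to its level minus the level of its parent.*

*Proof.* Suppose first that some node has level $k-1$, and take the tree path from $s$ to it. For consecutive nodes $v,v'$ of this path, of levels $i<j$, select one child of $v$ of each level in $[i+1,j]$, taking $v'$ for level $j$. This is possible by Fact 1. Together with $s$ we get $k$ nodes, and we number children by level differences.

Otherwise $X=V$. Walk from $s$ to a leaf, always moving to a child with the largest subtree. At a node with $c$ children, the subtree size drops by a factor of at most $c+1$. Hence the numbers $c_1,c_2,\dots$ of children along this path satisfy
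$$\log n\le\sum_i\log(c_i+1)\le\sum_i\min(c_i,a).$$
At the $i$th node select $\min(c_i,a)$ children, including the next node of the path. With $s$, this gives at least $1+\lceil\log n\rceil\ge k$ nodes. Delete leaves until $k$ nodes remain, and number the children of each node arbitrarily. ∎

**Lemma 2.** *With labels of length $O(\log\log\Delta)$, all nodes of a core $X$ learn $n$ within $9k$ rounds, provided that their neighbors outside $X$ stay silent.*

*Proof.* Store the digits of $n$ in post-order in the subtree of Lemma 1, and flag its inner nodes and its leaves. The label of a child holds its number, or a flag saying that the number is the level difference. Also flag a node $z\in X$ of largest level, and the tree path from $s$ to $z$. There are four steps.

1. Run Dom with a dummy message. This takes at most $2k$ rounds.
2. When the stage that informed $z$ ends, $z$ transmits the level of its parent. A node of the flagged path that hears its own level does the same. Within $k$ rounds, $s$ learns that Step 1 is over.
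3. Collect the digits at $s$ by the traversal described below.
4. Run Dom again, with the message $n$. This takes at most $2k$ rounds.

The traversal begins by activating $s$. An activated leaf immediately transmits a *report* containing its digit. An activated inner node $v$ transmits the *calls* $(\mathrm{level}(v),i)$ for $i=1,2,\dots$. Inner nodes have distinct levels, so a call identifies at most one node of the subtree, the $i$th child of $v$. If this child exists, it becomes activated and transmits in the next round, and $v$ waits for its report before the next call. If the round after a call is silent, $v$ reports the digits received from its children, followed by its own. Reports are addressed by the level of the parent.

At most one node of $X$ transmits in each round of the traversal. Each node of the subtree accounts for at most one answered call, one report, one unanswered call and one silent round. Thus Step 3 takes at most $4k$ rounds. ∎

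### 3.2 Broadcast over one hop

**Lemma 3.** *Let $S$ and $R$ be disjoint sets of nodes such that $S$ dominates $R$. Suppose that the nodes of $S$ know a message and a common starting round, and that nodes outside $S\cup R$ stay silent. With $O(1)$ label bits in addition to $a$, the message can be delivered to all of $R$ in $54a^2$ rounds.*

*Proof.* Let $m=18a^2$. Run $m$ stages as in Dom, with the following changes: $F_j$ is the set of uninformed nodes of $R$, $A_0=S$, and $A_j$ is a minimal subset of $A_{j-1}$ dominating $F_j$. A label bit marks the nodes of $A_1$.

We claim that there are sets $S_1,\dots,S_m\subseteq A_m$ such that each node of $F_m$ has exactly one neighbor in some $S_j$. We use the probabilities of the Decay protocol [4]. For each $i\in[a]$, form $18a$ of the sets by including each node independently with probability $2^{-i}$.

Suppose a node of $F_m$ has $g$ neighbors in $A_m$, and choose $i\in[a]$ with $2^{i-1}\le g<2^i$. Each corresponding set contains exactly one of these neighbors with probability
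$$g2^{-i}(1-2^{-i})^{g-1}\ge\frac1{2e}>\frac16.$$
All of them fail with probability at most $e^{-3a}\le\Delta^{-4}$. This event shares random choices with fewer than $\Delta^2$ other such events, so the Local Lemma proves the claim.

Each $v\in A_m$ has a feedback node in each of the $m$ stages. Let the feedback node of stage $j$ store and send one extra bit, telling whether $v\in S_j$. These bits do not affect the sets $A_j$, and no node gives feedback twice. After the $m$ stages, the sets $S_1,\dots,S_m$ transmit in turn and inform the rest of $R$. The total is $3m$ rounds. ∎

### 3.3 The size discovery algorithm

**Theorem 1.** *Size discovery can be solved deterministically, without collision detection, with labels of length $O(\log\log\Delta)$ in time $O(\log n/\log\log\Delta+\log^2\Delta)$.*

*Proof.* The oracle partitions $V$ into cores, *pockets* and *border nodes*. Let $W$ be the set of nodes classified so far. While $W\ne V$, choose $s\notin W$, adjacent to $W$ if $W\neq\emptyset$. Run Dom from $s$ in its component of $G-W$, cut after $k-1$ stages, and let $X$ be the informed set.

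- If $X$ is a core, add it to $W$, together with its unclassified neighbors. These neighbors become border nodes.
- Otherwise Dom ended before stage $k-1$, so $X$ is the whole component. Add it to $W$ as a pocket with *entry* $s$.

The first set $X$ is a core by Definition 1. Once a core or a pocket has been processed, all its neighbors lie in $W$. Consequently, no edge joins two different sets among the cores and pockets, and every entry has a neighbor that is a border node. By construction, every border node has a neighbor in a core.

The algorithm has four phases.

1. All cores apply Lemma 2 in parallel, for $9k$ rounds.
2. The core nodes send $n$ to the border nodes by Lemma 3.
3. The border nodes send $n$ to the entries by Lemma 3.
4. All entries broadcast $n$ in their pockets by Dom, in at most $2k$ rounds.

The parallel executions in Phases 1 and 4 take place in non-adjacent sets, so they do not interfere. The nodes that start Phases 2–4 already know $n$ and $a$, and can therefore compute the starting round. The time is at most $11k+108a^2$. ∎

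### 3.4 Lower bound on the time of size discovery

**Theorem 2.** *Fix $C>0$. Let $n$ be sufficiently large and $3\le\Delta<n$. Size discovery on all networks with at most $n$ nodes and degrees at most $\Delta$, with labels of length at most $\ell=C\log\log\Delta$, requires time $\Omega(\log n/\log\log\Delta+\log^2\Delta)$.*

*Proof.* It is shown in [10, Section 3.3], using [1], that size discovery on all networks with at most $m$ nodes, with labels shorter than $\frac14\log m$, takes $\Omega(\log^2m)$ rounds. Taking $m=\Delta$ gives the second term for large $\Delta$. For bounded $\Delta$, the first term dominates.

For the first term, suppose that the time is $T\le n/2$. In a path with more than $T$ nodes, the output of an endpoint depends only on the labels of the first $T+1$ nodes. There are at least $n/2$ possible sizes of such paths, so $2^{(\ell+1)(T+1)}\ge n/2$. ∎

## 4 Lower Bound on Time for Topology Recognition

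In this section we strengthen the model. Collision detection is available, the node set is fixed, and each node knows its own name in this set. The *history* of a node is the sequence of its observations. A deterministic algorithm maps a name, a label and a history to an action. Where it is undefined, we let the node listen, so it can be run on every labeled graph.

**Definition 2.** A random graph $G$ on a fixed node set is *$(\ell,T)$-hard* if the following holds for every deterministic algorithm. With probability at most $1/4$, there exists a labeling of length at most $\ell$ under which all nodes output a copy of $G$ within $T$ rounds.

Hardness rules out time $T$ on any class containing the support of $G$. It also rules out randomized algorithms that succeed with probability at least $1/2$ on each properly labeled graph, since we can fix their random bits by averaging.

### 4.1 Graphs of diameter two

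**High-level idea.** We construct a graph $H$ whose edges cause so many collisions that every short schedule leaves many pairs of nodes untested. In a supergraph of $H$, an untested pair can be switched between edge and non-edge without changing any history. The labels are too short to describe all these pairs. The schedule depends on the graph, so $H$ must work for all schedules at once, including those with very large sets of transmitters.

Let $S_1,\dots,S_T$ be sets of nodes of a graph $H$. Let $B_t$ be the set of nodes outside $S_t$ that have at most one $H$-neighbor in $S_t$. A non-edge of $H$ is *exposed in round $t$* if it has one end in $S_t$ and the other in $B_t$. It is *hidden* if it is exposed in no round.

Fix $\delta\in(0,1/2)$. For an integer $N$, put
$$\gamma=\delta/800,\qquad T=\lfloor\gamma N\rfloor,\qquad p=\frac1{4\log N}.$$

**Lemma 4.** *For all sufficiently large $N$, there is a graph $H$ on $[N]$, of diameter at most $2$ and maximum degree at most $2pN$, in which every sequence $S_1,\dots,S_T$ leaves at least $N^{2-\delta}$ non-edges hidden.*

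*Proof.* Let $L=\lceil\log^3N\rceil$. Given sets $F_1,\dots,F_T$, call a non-edge *shielded* if, whenever one of its ends belongs to some $F_t$, the other end has at least two neighbors in that $F_t$.

Let $H$ contain each pair independently with probability $p$. We show that with probability $1-o(1)$ it has the following properties.

- **(a)** The diameter is at most $2$ and all degrees are at most $2pN$.
- **(b)** There are no disjoint sets $S,B$ of size $L$ such that every node of $B$ has at most one neighbor in $S$.
- **(c)** For all sets $F_1,\dots,F_T$ of size at most $L$, at least $2N^{2-\delta}$ non-edges are shielded.

Property (a) fails with probability at most $N^2(1-p^2)^{N-2}+Ne^{-pN/3}=o(1)$. Property (b) fails with probability at most $\big(N^2L(1-p)^{L-1}\big)^L=o(1)$, since $pL\ge\frac14\log^2N$.

To prove (c), fix $F_1,\dots,F_T$. Call a node *busy* if it belongs to more than $L$ of these sets. There are at most $T\le N/4$ busy nodes. Let $F'_t$ be $F_t$ with the busy nodes removed. For a non-busy node $u$, define
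$$\Phi(u)=\sum_{t:\,u\in F'_t}\frac1{|F'_t|},\qquad W(u)=\{u\}\cup\bigcup_{t:\,u\in F'_t}F'_t.$$
The values $\Phi(u)$ sum to at most $T\le\gamma N$. Hence at least $N/2$ non-busy nodes satisfy $\Phi(u)\le4\gamma$. Call them *light*. Every set $F'_t$ containing a light node has size at least $1/(4\gamma)\ge3$.

We have $|W(u)|\le L^2$, and $w\in W(u)$ implies $u\in W(w)$. Thus $W(u)$ meets $W(u')$ for at most $L^4$ nodes $u'$. A greedy choice gives a set $U$ of at least $N/(2L^4)$ light nodes whose sets $W(u)$ are pairwise disjoint.

For distinct $u,v\in U$, let $E_{uv}$ be the event that

- $\{u,v\}$ is a non-edge;
- $v$ has at least two neighbors in $F'_t\setminus\{u\}$ whenever $u\in F'_t$;
- $u$ has at least two neighbors in $F'_t\setminus\{v\}$ whenever $v\in F'_t$.

This event implies that $\{u,v\}$ is shielded. It depends only on pairs with one end in $W(u)$ and the other in $W(v)$. The events for different unordered pairs are therefore mutually independent.

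For $s\ge3$, a set of $s-1$ nodes contains two disjoint subsets of size at least $s/4$. So a fixed node outside it has at least two neighbors in it with probability at least
$$(1-e^{-ps/4})^2\ge e^{-8/(ps)}.$$
Here we used $(1-e^{-y})^{-1}\le1+1/y\le e^{1/y}$ for $y>0$. The last two conditions of $E_{uv}$ are intersections of increasing events that do not involve the pair $\{u,v\}$. By the Harris inequality,
$$\Pr[E_{uv}]\ge(1-p)\exp\Big(-\frac8p\big(\Phi(u)+\Phi(v)\big)\Big)\ge\frac12e^{-256\gamma\log N}\ge\frac12N^{-\delta/2}.$$

For large $N$, the expected number of events that occur is at least $\frac12\binom{|U|}2N^{-\delta/2}\ge4N^{2-\delta}$. By the Chernoff bound, fewer than $2N^{2-\delta}$ occur with probability at most $\exp(-N^{2-\delta}/2)$. There are at most $(N+1)^{LT}=\exp(O(N\log^4N))$ sequences $F_1,\dots,F_T$, so a union bound proves (c).

Now fix $H$ satisfying (a)–(c), and let $S_1,\dots,S_T$ be arbitrary. Put $F_t=S_t$ if $|S_t|\le L$, and $F_t=B_t$ otherwise. By (b), $|F_t|\le L$ in both cases.

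Suppose that a shielded non-edge $\{u,v\}$ is exposed in round $t$, with $u\in S_t$ and $v\in B_t$. If $F_t=S_t$, then $v$ has two neighbors in $S_t$, contradicting $v\in B_t$. Hence $F_t=B_t$, and $u$ has a neighbor in $B_t$. Each node of $B_t$ has at most one neighbor in $S_t$, so there are at most $L$ choices for $u$, and at most $L$ for $v$.

Thus each round exposes at most $L^2$ shielded non-edges. At least $2N^{2-\delta}-TL^2\ge N^{2-\delta}$ non-edges remain hidden. ∎

**Lemma 5.** *For all sufficiently large $N$, there is an $(N^{1-2\delta},\lfloor\gamma N\rfloor)$-hard random graph on $[N]$ that always has diameter at most $2$ and maximum degree at most $N/\log N$.*

*Proof.* Take $H$ from Lemma 4, and form $G$ by adding each non-edge independently with probability $p$. Fix an algorithm and a labeling of $[N]$. Let $S_1,\dots,S_T$ be the sets of transmitters in the execution on $G$, and let $M(G)$ be the set of non-edges of $H$ that they leave hidden.

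Suppose that $G'$ differs from $G$ only in pairs from $M(G)$. We claim that all histories in $G$ and $G'$ agree for $T$ rounds. If they agree before round $t$, the same nodes transmit the same messages in that round. A listener outside $B_t$ has two transmitting $H$-neighbors, so it observes a collision in both graphs. No pair between $B_t$ and $S_t$ is hidden, so a listener in $B_t$ has the same transmitting neighbors in both graphs. The claim follows by induction.

In particular, $M(G')=M(G)$. Hence the sets
$$Q(G)=\{G':G'\text{ differs from }G\text{ only in pairs from }M(G)\}$$
partition the supergraphs of $H$. Within one part, node $1$ always behaves in the same way, and its output is isomorphic to at most $N!$ members of the part. Each member has conditional probability at most $(1-p)^{|M(G)|}\le\exp(-pN^{2-\delta})$.

Summing over all labelings of length at most $N^{1-2\delta}$, the probability that some labeling succeeds is at most
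$$2^{(N^{1-2\delta}+1)N}\,N!\,\exp(-pN^{2-\delta})=o(1).$$
With probability $1-o(1)$, all degrees in $G$ are at most $4pN=N/\log N$. Conditioning on this event gives the required random graph. ∎

### 4.2 Graphs of arbitrary diameter

Fix $C>0$ and $\varepsilon\in(0,1)$, and put $\ell=C\Delta^{1-\varepsilon}$. Thresholds and hidden constants below depend only on $C$ and $\varepsilon$.

**Fact 2.** *Let $\mathcal F$ be a family of graphs of maximum degree at most $\Delta$ on the same $N$ nodes, with a common spanning tree. Suppose that, for each algorithm, some fixed node outputs at most $K$ different graphs within $T$ rounds, over all members of $\mathcal F$ and all labelings of length at most $\ell$. If $4K(2\Delta)^N\le|\mathcal F|$, then a uniformly random member of $\mathcal F$ is $(\ell,T)$-hard.*

*Proof.* An isomorphism from a member of $\mathcal F$ to a given graph determines that member, and embeds the common tree in the given graph. There are at most $N\Delta^{N-1}\le(2\Delta)^N$ such embeddings. So each output is correct for at most $(2\Delta)^N$ members. ∎

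**Lemma 6.** *For sufficiently large $\Delta$ and every integer $h\ge1$, there is an $(\ell,\lfloor(\Delta-1)h/6\rfloor)$-hard random graph supported in $\mathcal G(\Delta^{2h+2},4h+2,\Delta)$.*

*Proof.* Let $d=\Delta-1$ and $T=\lfloor dh/6\rfloor$. Take the complete $d$-ary tree of depth $2h+1$ with root $r$. It has $N\le2d^{2h+1}$ nodes. Let $\mathcal F$ consist of all graphs obtained by adding edges between sibling leaves. These graphs belong to the stated class, and $|\mathcal F|=2^\beta$, where
$$\beta=d^{2h}\binom d2\ge\frac{N(\Delta-2)}4.$$

Call the nodes of depth at most $h$ *top nodes*, and those of depth exactly $h$ *gates*. The *branch* of a gate is the subgraph induced by the gate and its descendants.

The *pattern* of an execution records, for each top node and each of the first $T$ rounds, whether the node transmitted, observed silence, observed a collision, or heard a neighbor, and in the last case which one. It does not record the contents of messages. Since $2d^hT\le N$, there are at most $(\Delta+3)^N$ patterns.

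Fix a labeling and a pattern. For a top node $v$, let $Z(v,0)=\{v\}$ if $v$ is a gate, and $Z(v,0)=\emptyset$ otherwise. If $v$ hears a top node $u$ in round $t$, put $Z(v,t)=Z(v,t-1)\cup Z(u,t-1)$. Otherwise put $Z(v,t)=Z(v,t-1)$.

We claim that, among executions with this labeling and pattern, the branches of the gates in $Z(v,t)$ determine the history of $v$ after round $t$. If $v$ is a gate, they also determine the histories of its descendants. We use induction on $t$. The descendants of a gate have all their neighbors in its branch, so their next observations are determined. The next observation of $v$ is given by the pattern, except for the contents of a received message. Its sender is either in the branch of $v$, or a top node $u$ with $Z(u,t-1)\subseteq Z(v,t)$. In both cases the message is determined, which proves the claim.

If $z\in Z(r,T)$, there is a walk from $z$ to $r$ through top nodes, along which messages were heard in increasing rounds. The top nodes induce a tree, so the $h$ edges of the path from $z$ to $r$ were crossed upward in rounds $t_1<\dots<t_h$. A node hears at most one neighbor per round, so these rounds determine $z$ by tracing back from $r$. Therefore
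$$|Z(r,T)|\le\binom Th\le(ed/6)^h\le d^h/2.$$

The branches of these gates can be chosen in at most $2^{\beta/2}$ ways. Hence $r$ has at most $K=2^{(\ell+1)N}(\Delta+3)^N2^{\beta/2}$ outputs. For large $\Delta$,
$$2+N\big(\ell+1+\log(\Delta+3)+\log(2\Delta)\big)\le N(\Delta-2)/8\le\beta/2,$$
so Fact 2 applies. ∎

**Lemma 7.** *There is $k_0$ such that, for all $\Delta\ge3$ and $k\ge\max(\Delta,k_0)$, there is an $(\ell,k-1)$-hard random graph supported in $\mathcal G(4k,4k,\Delta)$.*

*Proof.* Take a path $v_1,\dots,v_{4k}$. Let $\mathcal F$ consist of all graphs obtained by adding a bipartite graph of maximum degree at most $\Delta-2$ between $\{v_{k+1},\dots,v_{2k}\}$ and $\{v_{3k+1},\dots,v_{4k}\}$. We may add any perfect matching, or any subgraph of a fixed $(\Delta-2)$-regular bipartite graph. Thus
$$\log|\mathcal F|\ge\max\big(\log k!,\ k(\Delta-2)\big)\ge\frac k2\big(\log(k/e)+\Delta-2\big).$$

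The history of $v_1$ after $k-1$ rounds depends only on the labels of $v_1,\dots,v_k$, so we can take $K=2^{(\ell+1)k}$. Fact 2 applies when
$$\tfrac12\log(k/e)\ge\ell+4+4\log(2\Delta)-\Delta/2.$$
The right side is bounded above independently of $\Delta$, so this holds for all large $k$. ∎

**Theorem 3.** *Fix $C>0$ and $\varepsilon\in(0,1)$. For every admissible triple with $n$ sufficiently large, topology recognition on $\mathcal G(n,D,\Delta)$ with labels of length at most $C\Delta^{1-\varepsilon}$ requires time*
$$\Omega\Big(D+\frac{\Delta\log n}{\log\Delta}+\min(n,\Delta\log\Delta)\Big).$$
*This holds even with collision detection, and for randomized algorithms with success probability at least $1/2$.*

*Proof.* Let $\lambda=\log n/\log\Delta$, so that $\lambda\le D+1$. Let $\Delta_0\ge k_0$ be a sufficiently large constant.

If $\Delta<\Delta_0$, then $\tau=O(D)$, and $D$ is large because $n$ is large. Lemma 7 with $k=\lfloor D/4\rfloor$ gives the result.

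Now let $\Delta\ge\Delta_0$. It suffices to prove each of the three terms separately. Put $N=\min(n,\lfloor\Delta\log\Delta\rfloor)$ and $\delta=\varepsilon/4$. Then $N\ge\Delta$, $N/\log N\le\Delta$ and $\ell\le N^{1-2\delta}$. Lemma 5 gives the bound $\Omega(N)$. This is the third term, and it also implies the bound $\Omega(\Delta)$.

If $\lambda<7$, the second term is $O(\Delta)$. Otherwise take $h=\lfloor(\lambda-3)/4\rfloor\ge\lambda/11$. Then $\Delta^{2h+2}\le n$ and $4h+2\le D$, so Lemma 6 gives $\Omega(\Delta\lambda)$.

If $D<4\Delta$, the first term is $O(\Delta)$. Otherwise Lemma 7 with $k=\lfloor D/4\rfloor$ gives $\Omega(D)$. ∎

## 5 Topology Recognition: Labeling and Algorithm

We need two primitives. The first gathers messages at a root and distributes them again. The second lets every node hear all its neighbors.

### 5.1 Gathering and broadcast

**The idea of the schedule.** Each node transmits once, shortly after hearing its last child. Its label stores only this waiting time. Nodes that compete for a receiver at about the same time are given a common parent. A long wait then occurs only where the subtree size grows by a large factor, which cannot happen often on a path to the root.

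**Lemma 8.** *For every $r\in V$, there are a spanning tree rooted at $r$, with parent function $\mathrm{par}$, and positive integers $t(u)$ for $u\ne r$, with the following properties.*

- **(a)** *If $u'\ne u$ and $t(u')=t(u)$, then $u'$ is neither equal nor adjacent to $\mathrm{par}(u)$.*
- **(b)** *The delay $t(u)-\max\{t(u'):\mathrm{par}(u')=u\}$ lies in $[18\Delta+8]$, where the empty maximum is $0$.*
- **(c)** *The value $t^*=\max_u t(u)$ is $O(D+\Delta\log n/\log\Delta)$.*

*Proof.* Let $V_0,\dots,V_{D^*}$ be the distance layers from $r$, where $D^*\le D$. Put $x=\lceil\sqrt\Delta\rceil$. For $i=D^*,\dots,1$, we give each $u\in V_i$ a parent in $V_{i-1}$, a type in $[3]$ and a *slot* $\sigma(u)$.

When we reach $V_i$, the subtrees of its nodes are already fixed. Let $w(u)$ be the size of the subtree of $u$. Let $\rho(u)$ be the largest slot of a child of $u$, or $0$ if $u$ has no children.

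*Assignment of parents.* Apply the following rules in order to the nodes of $V_i$.

1. While some $v\in V_{i-1}$ has a set of more than $x$ parentless neighbors in $V_i$ whose $\rho$-values differ pairwise by at most $4x$, make $v$ their parent. They form a *group* and have type 1.
2. While some $v\in V_{i-1}$ has two parentless neighbors in $V_i$ with equal $\rho$-values, make $v$ their parent. They form a group and have type 2.
3. Give each remaining node an arbitrary neighbor in $V_{i-1}$ as its parent. These nodes have type 3.

*Assignment of slots.* Put $m_1=2\Delta$, $m_2=2x$ and $m_3=1$. A node $u$ of type $j$ will get a slot from the list $[\rho(u)+1,\rho(u)+m_j]$. Draw an arc from $u$ to each other node $u'\in V_i$ of type $j$ that is adjacent to $\mathrm{par}(u)$ and satisfies $|\rho(u)-\rho(u')|<m_j$.

For type 1, out-degrees are at most $\Delta-1$. For type 2 they are at most $x-1$, since otherwise Rule 1 would still have applied to $u$ and its out-neighbors. For type 3 they are $0$, since otherwise Rule 2 would still have applied.

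In a digraph with out-degrees at most $g$, every nonempty subgraph has a node with at most $2g$ neighbors. Its nodes can therefore be properly colored, greedily, from any lists of size $2g+1$. Our lists are large enough for this. Nodes of type $j$ whose $\rho$-values differ by at least $m_j$ have disjoint lists. So we obtain slots such that

$(*)$ if $u'\ne u$ has the layer and type of $u$ and is adjacent to $\mathrm{par}(u)$, then $\sigma(u')\ne\sigma(u)$.

*Assignment of rounds.* For $u\in V_i$ of type $j$, put
$$t(u)=9\sigma(u)+3(j-1)+(i\bmod3).$$
Nodes with equal values of $t$ have the same slot, the same type and the same layer modulo $3$. The parent of $u$ lies in layer $i-1$, and its neighbors lie in layers $i-2,i-1,i$. Thus $(*)$ implies (a). The maximum in (b) lies in $[9\rho(u),9\rho(u)+8]$, and $1\le\sigma(u)-\rho(u)\le2\Delta$. This gives (b).

*Length of the schedule.* Let $K=12\Delta/\log\Delta$. Then $K\ge2x$ and $K\log x\ge6\Delta\ge4x+2\Delta$. We prove, from the last layer upward, that
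$$\rho(u)\le D^*-i+K\log w(u)\qquad\text{for all }u\in V_i.\tag{1}$$
This is clear for leaves. Let $v\in V_{i-1}$ have a child $u$ with $\sigma(u)=\rho(v)$. If $u$ has type 3, then $\rho(v)=\rho(u)+1$, and (1) follows for $v$. Otherwise let $u^*$ be a node of least weight $w$ in the group of $u$.

- For type 2, $w(u^*)\le w(v)/2$ and $\rho(v)\le\rho(u^*)+2x\le\rho(u^*)+K$.
- For type 1, $w(u^*)\le w(v)/x$ and $\rho(v)\le\rho(u^*)+4x+2\Delta\le\rho(u^*)+K\log x$.

In both cases, (1) for $u^*$ implies (1) for $v$. Hence $t^*\le9\rho(r)+8\le9(D+K\log n)+8$, which is (c). ∎

**Theorem 4.** *Gossiping can be solved deterministically, without collision detection, with labels of length $O(\log\Delta)$ in time $O(D+\Delta\log n/\log\Delta)$. In addition, every node learns $n$, a distinct identifier in $[n]$, and the round in which the algorithm ends.*

*Proof.* Take the tree and the rounds from Lemma 8. Color the nodes with $\Delta^2+1$ colors so that distinct nodes at distance at most two get different colors. The label of a node consists of a root flag, its color, the color of its parent, its number of children, and its delay. By (b), it has length $O(\log\Delta)$. Each message carries the colors of its sender and its addressee, so a node that hears it knows whether it is the addressee.

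*Gathering.* A non-root node waits until it has heard all its children; for a leaf this holds at time $0$. After its delay, it sends its parent all messages from its subtree, together with the size of that subtree. By (a) and induction on the rounds, each $u$ transmits exactly in round $t(u)$ and is heard by its parent. The root hears its last child in round $t^*$, and so learns $t^*$, $n$ and all messages.

*Broadcast.* The schedule is now reversed. In round $2t^*+1-t(u)$, the node $\mathrm{par}(u)$ sends $u$ all messages, the values $t^*$ and $n$, and the preorder number of $u$ in the tree. The parent remembers $t(u)$ from the gathering. If it is not the root, it has already been informed, because $t(\mathrm{par}(u))>t(u)$. It computes the preorder number from its own number and the subtree sizes of its children.

The transmitters in this round are the parents of the nodes $u'$ with $t(u')=t(u)$. By (a), $u$ is neither equal nor adjacent to $\mathrm{par}(u')$ for any such $u'\ne u$. So $u$ hears its parent. The algorithm ends at round $2t^*$, a number known to all nodes. ∎

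### 5.2 Hearing all neighbors

Schedules of length $O(\Delta\log\Delta)$ for this task are known to exist [2]. We need one in which the part of each node can be described in $O(\log\Delta)$ bits. We use polynomials over a finite field, as Chlamtac and Faragó do [5], but choose them at random and evaluate them at only $O(\log\Delta)$ points.

**Lemma 9.** *With labels of length $O(\log\Delta)$, every node can hear each of its neighbors within $O(\Delta\log\Delta)$ rounds. The number of rounds is determined by $\Delta$.*

*Proof.* Let $q$ be the least prime above $8\Delta$, so that $q\le16\Delta$, and let $m=\lceil3\log\Delta\rceil<q$. The label of $u$ contains $\Delta$ and a polynomial $f_u$ of degree at most $7$ over $\mathbb F_q$. The $mq$ rounds are indexed by pairs $(j,y)\in[m]\times\mathbb F_q$. Node $u$ transmits in round $(j,y)$ exactly when $f_u(j)=y$.

Choose the polynomials independently and uniformly. For an ordered pair $(u,v)$ of adjacent nodes, let $W$ consist of $v$ and its neighbors other than $u$. Then $|W|\le\Delta$. If $v$ never hears $u$, then for each $j\in[m]$ some $w\in W$ satisfies $f_w(j)=f_u(j)$.

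Condition on $f_u$. The probability that $f_w=f_u$ for some $w\in W$ is at most $\Delta q^{-8}$. Otherwise each $f_w$ agrees with $f_u$ in at most seven points. A failure then yields a map $\psi:[m]\to W$ that takes no value more than seven times and satisfies $f_{\psi(j)}(j)=f_u(j)$ for all $j$.

The values of a random polynomial of degree at most $7$ at up to eight distinct points are independent and uniform. So, for a fixed such $\psi$, these equalities hold with probability $q^{-m}$. The probability that $v$ never hears $u$ is therefore at most
$$\Delta q^{-8}+(\Delta/q)^m\le8^{-8}\Delta^{-7}+\Delta^{-9}\le\Delta^{-7}.$$

This event shares polynomials only with the events of pairs $(u',v')$ in which $v'$ is within distance two of $v$. There are at most $\Delta(\Delta^2+1)$ such pairs, including $(u,v)$. By the Local Lemma, some choice of polynomials avoids all failures. ∎

### 5.3 Topology recognition algorithm

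Each node receives its labels from Theorem 4 and Lemma 9. The algorithm has three stages.

**Stage 1.** Run the algorithm of Theorem 4 with empty messages. Every node learns $n$, its identifier, and the round in which the stage ends.

**Stage 2.** Every node sends its identifier to its neighbors. If $n$ is at most the length of the schedule of Lemma 9, the nodes transmit one at a time in the order of their identifiers. Otherwise they follow that schedule.

**Stage 3.** Run the algorithm of Theorem 4 again. The message of a node consists of its identifier and the identifiers that it heard in Stage 2.

**Theorem 5.** *Topology recognition can be solved deterministically, without collision detection, with labels of length $O(\log\Delta)$ in time*
$$O\Big(D+\frac{\Delta\log n}{\log\Delta}+\min(n,\Delta\log\Delta)\Big).$$

*Proof.* After Stage 1, all nodes know $n$ and $\Delta$, so they agree on the variant of Stage 2 and on the starting rounds of both remaining stages. After Stage 2, each node knows the identifiers of all its neighbors. After Stage 3, it knows every adjacency list. It outputs the resulting graph on $[n]$ with its own identifier marked. The bounds on time and label length follow from Theorem 4 and Lemma 9. ∎

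Theorems 3 and 5 together give the main result.

**Corollary 1.** *For every admissible triple with $n$ sufficiently large, the optimal time of topology recognition on $\mathcal G(n,D,\Delta)$ with labels of length $O(\log\Delta)$ is $\Theta(\tau(n,D,\Delta))$. The same holds with labels of length $O(\Delta^{1-\varepsilon})$, for every fixed $\varepsilon\in(0,1)$.*

*Remark.* Labels of length $O(\Delta\log^2\Delta)$ remove the third term of $\tau$. If $\log n\ge\log^2\Delta$, that term is already dominated by the second. Otherwise a label can hold the identifiers of a node and of all its neighbors, and Stage 3 alone suffices. Hence Theorem 3 does not extend to labels of length $\Delta^{1+\varepsilon}$.

## 6 Conclusion

We have determined, up to constant factors, the time of size discovery and of topology recognition with labels of optimal length. For topology recognition, the worst-case time does not improve by more than a constant factor with collision detection, randomization, or labels of length $\Delta^{1-\varepsilon}$.

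Two questions remain. Our bound for size discovery is tight in $n$ and $\Delta$, but its first term is proved on long paths, so a faster algorithm may exist when the diameter is small. Also, as in [10], our messages have unrestricted size. What is the optimal time of topology recognition when messages are limited to $O(\log n)$ bits?
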